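\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\def\PP{{\mathbf P}}
\def\Aff{{\mathbf A}}
\def\FF{{\mathbf F}}
\def\Gm{{\mathbf G}_m}
\def\cO{\mathcal{O}}
\def\cI{\mathcal{I}}
\def\cV{\mathcal{V}}
\def\frm{\mathfrak{m}}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title[Divisors with semiample normal bundle]{Divisors with semiample normal bundle in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020\,\emph{Mathematics Subject Classification}. Primary 14C20; Secondary 14G17.}

\begin{abstract}
Let $E$ be a smooth irreducible divisor with semiample normal bundle on a smooth projective
variety $X$ in characteristic $p>0$. We show that when the numerical dimension of $E$ is less than
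$\dim(X)$, the Iitaka dimension of $E$ can take any value between zero and the numerical dimension. In particular,
even over $\overline{\FF}_p$, a divisor whose normal bundle is semiample and not torsion need not have
a multiple that moves. Examples of numerical dimension one are due to Totaro.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth $n$-dimensional projective variety over an algebraically closed field $k$, and
$E$ a prime divisor on $X$, with normal bundle $N=\cO_X(E)\vert_E$. Suppose that $N$ is \emph{semiample},
that is, some positive power of $N$ is globally generated. In this case $E$ is nef, and its Iitaka dimension
$\kappa(E)$ and numerical dimension $\nu(E)$ satisfy
$$0\leq\kappa(E)\leq\nu(E)=\kappa(N)+1.$$
Some multiple of $E$ moves in a linear system precisely when $\kappa(E)>0$, and $E$ is \emph{abundant} when
$\kappa(E)=\nu(E)$.

In positive characteristic, the fibration that $N$ defines on $E$ extends to $X$ in two extreme cases.
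If $N$ is ample, then $E$ is semiample by a classical result valid over any field
(see \cite[Example~1.2.30]{positivity}). If $N$ is trivial, then $E$ is again semiample, by
\cite[Lemma~4.1]{Totaro}. The latter statement is false in characteristic zero, and it is one of the ingredients
in the proof of abundance for threefolds in \cite{BWX}. On the other hand, answering questions of Mumford and Keel,
Totaro constructed in \cite[Theorem~6.1]{Totaro} curves on surfaces over $\overline{\FF}_p$ for which $N$ has order $p$ and
$\kappa(E)=0$ (see \cite{Du} for a recent study of these examples).

This leaves the range $0<\kappa(N)<n-1$. Must $E$ be abundant, or at least have a multiple that moves? Does it
help if $N$ is trivial on the general fiber of the fibration that it defines? We have not seen these questions
stated in print, but they are the form that Mumford's question takes in higher numerical dimension. We answer them by
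determining all the values that the invariants can take.

\begin{theorem}\label{thm_main}
Let $k$ be an algebraically closed field of characteristic $p>0$. Given integers $0\leq\kappa\leq d<n$, with $d\geq 1$,
there is a smooth $n$-dimensional projective variety $X$ over $k$ and a smooth irreducible divisor $E$ on $X$, with
semiample normal bundle $N$, such that the following hold.
\begin{enumerate}
\item[i)] $\kappa(E)=\kappa$ and $\nu(E)=d$.
\item[ii)] If $d\geq 2$, then $N$ is trivial on the general fiber of the fibration that it defines.
\item[iii)] If $\kappa<d=n-1$, then $E$ meets every curve on $X$.
\end{enumerate}
\end{theorem}

No other values can occur, since $\nu(E)=n$ implies that $E$ is big. We note that products of Totaro's surfaces do not
give such examples when $d\geq 2$: the resulting divisors are reducible, and their normal bundles are not semiample.
We do not know whether $E$ has to be abundant when $N$ itself, rather than one of its powers, is the pull-back of an
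ample line bundle.

The same construction shows that the result on trivial normal bundles is special to codimension one: in every dimension
$n\geq 3$ there is a smooth curve with trivial normal bundle, no multiple of which moves out of a fixed divisor
(see Corollary~\ref{cor_curve} below). Both statements rest on the following fact about polynomials in two variables.

\begin{theorem}\label{thm_main2}
Let $k$ be an algebraically closed field of characteristic $p>0$. If $a=1+p+\ldots+p^{r-1}$ for some $r\geq 3$, and
$$z=x^a-t^a+x^{a-p^2}t^{-p},$$
then $k[t,x]\cap k[1/t,\,x/t,\,z]=k$.
\end{theorem}

The function $z$ agrees with a polynomial to a certain order along the line at infinity, and Frobenius multiplies
this order by $p$. This is the mechanism by which Keel lifts sections in \cite{Keel} (see also \cite[\S 3]{CMM}); we use it
to follow the first term at which the agreement fails. The idea of placing the Frobenius images of a single obstruction
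in pairwise distinct degrees, so that they cannot cancel, is due to Totaro \cite[\S 5]{Totaro}. We pass to more variables using
vector bundles on $\PP^1$, and to smooth varieties using a covering in the style of \cite{Kawamata}.

In \S 2 we introduce the rings of polynomials that compute $\kappa(E)$ in our examples, and the covering. We prove
Theorem~\ref{thm_main2}, and deduce from it Theorem~\ref{thm_main} and its corollary, in \S 3.

\section{Normal bundles and bounded polynomials}

We work throughout over an algebraically closed field $k$ of characteristic $p>0$. For the Iitaka dimension and the numerical dimension
we refer to \cite[\S\S 2.1, 2.3]{positivity}. We begin with two standard facts.

\begin{lemma}\label{lem1}
Let $E$ be a prime divisor on a smooth projective variety $X$, with normal bundle $N$.
\begin{enumerate}
\item[i)] If $N$ is semiample, then $E$ is nef and $\nu(E)=\kappa(N)+1$.
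\item[ii)] $\kappa(E)$ is the transcendence degree over $k$ of the ring $\cO(X\smallsetminus E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In i), the degree of $E$ is nonnegative on the curves not contained in $E$, and also on the other ones, since $N$ is nef.
If $A$ is ample and $n=\dim(X)$, then $(E^{i+1}\cdot A^{n-i-1})=(N^i\cdot A\vert_E^{n-i-1})$, and this is positive if and only if
$i\leq\kappa(N)$.

For ii), we view the spaces $H^0(X,\cO_X(mE))$ inside $k(X)$. They contain $1$, they increase with $m$, and their
union is $\cO(X\smallsetminus E)$. Each of them generates the function field of the image of the corresponding rational map,
which gives the assertion.
\end{proof}

For the rest of this section we fix $d\geq 1$, integers $a_1,\ldots,a_d>p+p^2$ that are prime to $p$, and
$\epsilon_1,\ldots,\epsilon_d\in\{0,1\}$. Let $t,x_1,\ldots,x_d$ be the coordinates on $\Aff^{d+1}$, and put
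$$F_i=x_i^{a_i}-t^{a_i}\quad\text{and}\quad z_i=F_i+\epsilon_i\,x_i^{a_i-p^2}t^{-p}.$$
We embed $\Aff^{d+1}$ in $P=\PP^{d+1}$, with hyperplane at infinity $H$. Let $U\subset P$ be the affine chart with
coordinates $u=1/t$ and $y_i=x_i/t$. On $U$ we have the regular functions
$$w_i:=u^{a_i}z_i=y_i^{a_i}-1+\epsilon_i\,u^{p+p^2}y_i^{a_i-p^2}.$$
The common zeros on $H$ of the forms $F_1,\ldots,F_d$ make up the finite set
$$Z=\{u=0,\ y_1^{a_1}=\ldots=y_d^{a_d}=1\}\subset U.$$
We identify a point $c\in Z$ with the tuple $(c_1,\ldots,c_d)$ of its $y$-coordinates.

Since the $a_i$ are prime to $p$, the functions $u,w_1,\ldots,w_d$ form a regular system of parameters at every $c\in Z$.
We give $u$ weight $1$ and $w_i$ weight $a_i$, and denote by $v_c$ the corresponding monomial valuation of $k(P)$:
its value on a nonzero element of $\cO_{P,c}$ is the least weight of a monomial in the power series expansion of that
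element. The ring of \emph{bounded polynomials} is
$$B:=\{f\in k[t,x_1,\ldots,x_d]\mid v_c(f)\geq 0\ \text{for all}\ c\in Z\}.$$

We call $y^{\alpha}z^{\beta}=\prod_iy_i^{\alpha_i}z_i^{\beta_i}$ a \emph{standard monomial} if $0\leq\alpha_i<a_i$ and
$\beta_i\geq 0$ for all $i$.

\begin{lemma}\label{lem2}
The standard monomials form a basis of $k[t^{\pm 1},x_1,\ldots,x_d]$ over $k[t^{\pm 1}]$. If
$f=\sum f_{\alpha,\beta}\,y^{\alpha}z^{\beta}$ is a nonzero combination of standard monomials, with
$f_{\alpha,\beta}\in k(t)$, then
$$\min_{c\in Z}v_c(f)=\min_{\alpha,\beta}\ord_u(f_{\alpha,\beta}).$$
\end{lemma}

\begin{proof}
As a polynomial in $x_i$, the product $y_i^{\alpha_i}z_i^{\beta_i}$ has degree $\alpha_i+a_i\beta_i$ and leading
coefficient $t^{-\alpha_i}$. This gives the first assertion.

The restriction of $v_c$ to $k(t)$ is $\ord_u$. After multiplying $f$ by a power of $u$, we may thus assume that the
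right-hand side of the formula is $0$. Since $v_c(y_i)=v_c(z_i)=0$, we have $v_c(f)\geq 0$ for every $c$. In the residue
field of $v_c$, the class of $y_i$ is $c_i$. The classes $\overline{z}_i$ of the $z_i$ are algebraically independent over $k$:
if $\phi$ is a nonzero polynomial and $m\gg 0$, then $u^m\phi(z_1,\ldots,z_d)$ is a nonzero polynomial in $u,w_1,\ldots,w_d$
that is homogeneous of weight $m$.

If $v_c(f)>0$ for all $c\in Z$, we conclude that for every $\beta$, the polynomial
$\sum_{\alpha}f_{\alpha,\beta}\vert_{u=0}\,y^{\alpha}$ vanishes on $Z$. It has degree less than $a_i$ in $y_i$, and
$Z$ is a product of sets with $a_1,\ldots,a_d$ elements, hence this polynomial is zero. Therefore all $f_{\alpha,\beta}$ vanish at $u=0$,
a contradiction.
\end{proof}

It follows from the lemma that an element of $k[t^{\pm 1},x_1,\ldots,x_d]$ has nonnegative value at all $v_c$ if and
only if it is a $k[u]$-linear combination of standard monomials. These combinations thus form a ring, namely
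$k[u,y_1,\ldots,y_d,z_1,\ldots,z_d]$, and
\begin{equation}\label{eq_B}
B=k[t,x_1,\ldots,x_d]\cap k[u,y_1,\ldots,y_d,z_1,\ldots,z_d].
\end{equation}

We denote by $B_i\subseteq k[t,x_i]$ the ring of bounded polynomials in two variables that corresponds to $a_i$ and $\epsilon_i$.

\begin{lemma}\label{lem3}
With the above notation, the following hold.
\begin{enumerate}
\item[i)] If $\epsilon_i=0$, then $B_i=k[F_i]$.
\item[ii)] If each $B_i$ is equal to either $k$ or $k[F_i]$, then $B$ is generated as a $k$-algebra by $B_1,\ldots,B_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\epsilon_i=0$, then $z_i=F_i$. The products $x_i^{\alpha}F_i^{\beta}=t^{\alpha}y_i^{\alpha}z_i^{\beta}$, with
$0\leq\alpha<a_i$ and $\beta\geq 0$, form a basis of $k[t,x_i]$ over $k[t]$. By Lemma~\ref{lem2}, a polynomial
$\sum f_{\alpha,\beta}(t)x_i^{\alpha}F_i^{\beta}$ is bounded if and only if $\deg(f_{\alpha,\beta})+\alpha\leq 0$
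whenever $f_{\alpha,\beta}\neq 0$. This proves i).

For ii), fix $m\geq 1$. Let $M_i$ be the $k[t]$-module of polynomials in $k[t,x_i]$ of degree less than $m$ in $x_i$,
and let $\Lambda_i$ be the $k[u]$-module spanned by the standard monomials $y_i^{\alpha}z_i^{\beta}$ with
$\alpha+a_i\beta<m$. Both are free of rank $m$, and they span the same $k[t^{\pm 1}]$-module. Therefore they glue to a
vector bundle $\cV_i$ on $\PP^1$, with
$$H^0(\PP^1,\cV_i)=M_i\cap\Lambda_i=M_i\cap B_i.$$
Similarly, Lemma~\ref{lem2} identifies $H^0(\PP^1,\cV_1\otimes\ldots\otimes\cV_d)$ with the set of elements of $B$ that
have degree less than $m$ in each $x_i$.

By Grothendieck's theorem, every $\cV_i$ is a direct sum of line bundles. A summand of positive degree would give a
nonzero $f\in B_i$ such that $tf\in B_i$, which is impossible since $t\notin k(F_i)$. All summands thus have degree
$\leq 0$, and a tensor product of such summands has nonzero sections only if every factor is trivial. We deduce
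$$H^0(\PP^1,\cV_1\otimes\ldots\otimes\cV_d)=H^0(\PP^1,\cV_1)\otimes\ldots\otimes H^0(\PP^1,\cV_d).$$
Since $m$ is arbitrary, we obtain ii).
\end{proof}

The next lemma provides a covering of $P$ on which the valuations $v_c$ become orders of vanishing at points.
Its last assertion will only be needed for Corollary~\ref{cor_curve}.

\begin{lemma}\label{lem4}
There is a finite Galois morphism $\rho\colon P'\to P$, with $P'$ a smooth projective variety, such that
\begin{enumerate}
\item[i)] The divisor $H'=\rho^*(H)$ is smooth and irreducible.
\item[ii)] Every $c\in Z$ has a unique preimage $c'$, and there is a regular system of parameters $u,s_1,\ldots,s_d$ at $c'$
such that $w_i-s_i^{a_i}\in\frm_{c'}^{a_i+1}$ for all $i$.
\end{enumerate}
Furthermore, given a smooth locally closed curve $\Gamma\subset P\smallsetminus Z$, we may choose $\rho$ such that the scheme
$\rho^{-1}(\Gamma)$ is smooth.
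\end{lemma}

\begin{proof}
Let $\cI$ be the ideal of $Z$, and $b$ a large multiple of $a_1\cdots a_d$. We identify the sections of $\cO_P(b)$ with the
polynomials of degree $\leq b$ on $U$. For $i=1,\ldots,d$ in turn, choose a general element
$$g_i\in w_i+H^0(P,\cI^{a_i+1}\otimes\cO_P(b)),$$
and let $D_i$ be its divisor. Since $b\gg 0$, the linear system spanned by this affine space embeds $P\smallsetminus Z$. By Bertini's theorem,
$H+D_1+\ldots+D_d$ has simple normal crossings on $P\smallsetminus Z$, and $D_1+\ldots+D_d$ restricts to a reduced divisor on
$\Gamma$. We also have simple normal crossings at the points of $Z$, where $u,g_1,\ldots,g_d$ form a regular system of parameters.

Let $P'$ be defined by the equations $s_i^{a_i}=g_i$ in the total space of $\bigoplus_i\cO_P(b/a_i)$. It is finite and flat over
$P$, and $P$ is its quotient by $\mu_{a_1}\times\ldots\times\mu_{a_d}$. Since the $a_i$ are prime to $p$, the above
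transversality properties imply that $P'$, $H'$, and $\rho^{-1}(\Gamma)$ are smooth.

All $g_i$ vanish at a point $c\in Z$, hence $c$ has a unique preimage $c'$. Every connected component of $P'$ maps onto $P$, and every
connected component of $H'$ maps onto $H$. It follows that $P'$ and $H'$ are connected, hence irreducible. Finally, $u,s_1,\ldots,s_d$ form a regular
system of parameters at $c'$, and $w_i-s_i^{a_i}=w_i-g_i$ lies in $\frm_c^{a_i+1}\subseteq\frm_{c'}^{a_i+1}$.
\end{proof}

\section{Main results}

We first treat the case of two variables. Let $a=1+p+\ldots+p^{r-1}$, with $r\geq 3$, and put $j=p+p^2$. Note that $j<a$, and that
$p$ divides $j$, but not $a$. The following lemma says that the obstruction coming from the last term of $z$ survives all
powers of Frobenius. It is a form of the familiar computation of the Frobenius action on the cohomology of a Fermat curve.

\begin{lemma}\label{key_lemma}
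Let $q=p^e$, with $e\geq 0$, and $M=\lceil (a-j)q/a\rceil$. In $k[x]$, the monomial $x^{(a-p^2)q}$ is not congruent modulo
$(x^a-1)^M$ to any polynomial of degree $\leq (a-j)q$.
\end{lemma}

\begin{proof}
For $i=1,2$, divide $p^{e+i}$ by $a$, and write $p^{e+i}=a\beta_i+\rho_i$. Since $(p-1)a=p^r-1$, the remainder $\rho_i$ is the power of $p$
whose exponent is the residue of $e+i$ modulo $r$, and
$$\beta_i=(p-1)\left(p^{e+i-r}+p^{e+i-2r}+\ldots\right),$$
where the sum is over the nonnegative exponents. We draw two conclusions from $r\geq 3$. First, $\rho_1$ and $\rho_2$ are two distinct terms
of the sum defining $a$, hence $0<\rho_1+\rho_2<a$. Therefore
$$M=q-\beta_1-\beta_2\quad\text{and}\quad (a-j)q=aM-\rho_1-\rho_2.$$
Second, the nonzero digits of $\beta_1$ and $\beta_2$ in base $p$ occupy disjoint sets of positions, all less than $e$.
Hence $q-1-\beta_2$ has the digit $p-1$ wherever $\beta_1$ has a nonzero digit, and Lucas's theorem gives
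\begin{equation}\label{eq_Lucas}
\binom{q-1-\beta_2}{M-1}=\binom{q-1-\beta_2}{\beta_1}\equiv 1\pmod p.
\end{equation}

We have $(a-p^2)q=(a-\rho_2)+a(q-1-\beta_2)$. By expanding in powers of $x^a-1$, we see that the remainder of $x^{(a-p^2)q}$
upon division by $(x^a-1)^M$ is
$$x^{a-\rho_2}\cdot\sum_{i=0}^{M-1}\binom{q-1-\beta_2}{i}(x^a-1)^i.$$
By (\ref{eq_Lucas}), this has degree $aM-\rho_2>(a-j)q$. It is the only polynomial of degree less than $aM$ in its congruence class,
and since $(a-j)q<aM$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main2}]
We use the notation in \S 2 with $d=1$, dropping the indices. We grade $k[t^{\pm 1},x]$ by total degree, and refer to the
nonzero homogeneous component of highest degree of an element as its \emph{top form}. We have $z=F+\mu$, where $F=x^a-t^a$ has degree
$a$ and $\mu=x^{a-p^2}t^{-p}$ has degree $a-j$.

Given $\ell\geq 1$, write $\ell=bq$, with $q$ a power of $p$ and $b$ prime to $p$. Since $z^{\ell}=(F^q+\mu^q)^b$, the top form of
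$z^{\ell}-F^{\ell}$ is $bF^{\ell-q}\mu^q$, of degree
$$\delta(\ell)=q(ab-j).$$
The integer $ab-j$ is prime to $p$, hence $\delta(\ell)$ determines $q$, and then $b$. In other words, \emph{the function $\delta$ is injective}.

By Lemma~\ref{lem2} and the remark following it, the ring $k[u,y,z]$ has a basis over $k$ given by the products $u^hy^{\alpha}z^{\beta}$, with
$h,\beta\geq 0$ and $0\leq\alpha<a$. Their top forms $u^hy^{\alpha}F^{\beta}$ have degree $a\beta-h$, and they are linearly independent,
by the same lemma with $\epsilon=0$.

Suppose that $f$ is a nonconstant polynomial that lies in $k[u,y,z]$. After subtracting a constant, we may write
$$f=\sum_{\ell\geq 1}\gamma_{\ell}z^{\ell}+g,$$
where $\gamma_{\ell}\in k$, and $g$ is a linear combination of basis elements with $(h,\alpha)\neq (0,0)$. In this case
\begin{equation}\label{eq_difference}
\sum_{\ell\geq 1}\gamma_{\ell}(z^{\ell}-F^{\ell})+g=f-\sum_{\ell\geq 1}\gamma_{\ell}F^{\ell}\in k[t,x].
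\end{equation}
Let $m$ be the largest among $\deg(g)$ and the $\delta(\ell)$ with $\gamma_{\ell}\neq 0$ (we put $\deg(0)=-\infty$). The component
$g_m$ of degree $m$ of $g$ is a linear combination of those $u^hy^{\alpha}F^{\beta}$ with $(h,\alpha)\neq (0,0)$ and $a\beta-h=m$.

If $m>\delta(\ell)$ whenever $\gamma_{\ell}\neq 0$, then $g_m$ is nonzero, and it is a polynomial by (\ref{eq_difference}). It follows from
(\ref{eq_B}) and Lemma~\ref{lem3} i) that $g_m\in k[F]$. This contradicts the linear independence of the $u^hy^{\alpha}F^{\beta}$.

Therefore $m=\delta(\ell)$ for some $\ell=bq$ with $\gamma_{\ell}\neq 0$, and this $\ell$ is unique. By taking the component of degree $m$ in
(\ref{eq_difference}), we see that
$$b\gamma_{\ell}F^{\ell-q}\mu^q+g_m$$
is a homogeneous polynomial of degree $m$ in $t$ and $x$. Note that $m=a(\ell-q)+(a-j)q$. Every exponent $\beta$ that occurs in $g_m$ is thus at least
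$\lceil m/a\rceil=\ell-q+M$, with $M$ as in Lemma~\ref{key_lemma}. We now put $t=1$, and conclude that
$(x^a-1)^{\ell-q}x^{(a-p^2)q}$ is congruent modulo $(x^a-1)^{\ell-q+M}$ to a polynomial of degree $\leq m$. This polynomial
is then divisible by $(x^a-1)^{\ell-q}$, and after dividing by this factor we contradict Lemma~\ref{key_lemma}.
\end{proof}

We turn to the construction of the examples.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
It is enough to consider the case $n=d+1$, since for larger $n$ we may take the product of both $X$ and $E$ with $\PP^{n-d-1}$.
We apply the results in \S 2 with
$$a_i=1+p+\ldots+p^{i+1},\qquad \epsilon_i=\begin{cases}1&\text{if}\ i\leq d-\kappa,\\ 0&\text{if}\ i>d-\kappa.\end{cases}$$
By Theorem~\ref{thm_main2} and Lemma~\ref{lem3}, the ring $B$ is generated by the $F_i$ with $i>d-\kappa$. These are algebraically independent, hence $B$ has
transcendence degree $\kappa$.

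Let $\rho\colon P'\to P$ be as in Lemma~\ref{lem4}. We take $X$ to be the blow-up of $P'$ at the points $c'$, for $c\in Z$, and
$E$ to be the strict transform of $H'$. Both $X$ and $E$ are smooth and irreducible. Let $\pi\colon X\to P$ be the induced morphism,
$G_c$ the exceptional divisor over $c'$, and $G=\sum_cG_c$, so that $\pi^*(H)=E+G$. Each $G_c$ is a projective space with homogeneous
coordinates $u,s_1,\ldots,s_d$, in which $E\cap G_c$ is the hyperplane $u=0$.

The initial forms at $c'$ of $u,w_1,\ldots,w_d$ are $u,s_1^{a_1},\ldots,s_d^{a_d}$, and these are algebraically independent. Therefore the
restriction of $\ord_{G_c}$ to $k(P)$ is $v_c$. Since $X\smallsetminus (E\cup G)$ is finite over $\Aff^{d+1}$, we obtain
$$\cO(X\smallsetminus E)\cap k(P)=B.$$
The Galois group of $\rho$ acts on $X$ and preserves $E$, hence $\cO(X\smallsetminus E)$ is integral over its ring of invariants $B$.
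We conclude from Lemma~\ref{lem1} that $\kappa(E)=\kappa$.

We next describe the normal bundle. The open subsets $\pi^{-1}(U)$ and $X\smallsetminus G$ cover $X$. The rational function $z_i$ is a section of
$\cO_X(a_iE)$ on the first one, since $v_c(z_i)=0$, while $F_i$ is a section on the second one. On the intersection, the difference
$$z_i-F_i=\epsilon_i\,u^{j-a_i}y_i^{a_i-p^2}$$
is a section of $\cO_X((a_i-j)E)$. As $j\geq 2$, we may glue these to get
\begin{equation}\label{eq_sigma}
\sigma_i\in H^0(2E,\cO_X(a_iE)\vert_{2E}).
\end{equation}
On $E\smallsetminus G$, the section $\sigma_i\vert_E$ of $N^{a_i}$ is the pull-back of the form $F_i$ on $H\smallsetminus Z$. Its restriction to
$E\cap G_c\simeq\PP^{d-1}$ is $s_i^{a_i}$. Therefore $\sigma_1,\ldots,\sigma_d$ have no common zero. If $A=a_1\cdots a_d$, then the
powers $\sigma_i^{A/a_i}$ define a morphism $f\colon E\to\PP^{d-1}$ with $f^*\cO(1)\simeq N^A$, and $f$ is surjective since its restriction
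to $E\cap G_c$ is. We see that $N$ is semiample and $\kappa(N)=d-1$. By Lemma~\ref{lem1}, this completes the proof of i).

The open subset $E^{\circ}\subseteq E$ where none of the $\sigma_i$ vanishes is the inverse image by $f$ of a dense open subset of
$\PP^{d-1}$. If $d\geq 2$, then $a_2=pa_1+1$, hence $\sigma_2\sigma_1^{-p}$ trivializes $N$ on $E^{\circ}$. This gives ii).

Suppose now that $\kappa<d$, so that $\epsilon_1=1$, and that $Y$ is an irreducible curve on $X$ that does not meet $E$. Since $E\cap G_c$ is a hyperplane, $Y$ is not contained
in $G$. On the other hand, $Y$ meets $G$, because $X\smallsetminus (E\cup G)$ is affine. On the normalization of $Y$, the functions $t$ and $x_1$ can have
poles only at the points over $G$, and at each such point
\begin{equation}\label{eq_places}
t\ \text{has a pole, while}\ y_1\ \text{and}\ z_1\ \text{are regular}.
\end{equation}
In particular, $t$ is not constant on $Y$. Let $g\in k[t,x_1]$ be an equation of the closure of the image of $Y\smallsetminus G$ in $\Aff^2$. Every branch at
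infinity of the plane curve $g=0$ satisfies (\ref{eq_places}).

Let $S$ be the surface that the above construction gives when $d=1$ and $\kappa=0$. We denote by $E_S$ its distinguished curve, and for the rest of the proof we let $U$, $Z$,
$G_c$, and $v_c$ refer to $S$. We have
$$\divi_S(g)=Y_S+\sum_{c\in Z}v_c(g)G_c-\deg(g)E_S,$$
where $Y_S$ is effective, and each of its components dominates the curve $g=0$. We claim that $Y_S$ does not meet $E_S$. Indeed, a branch of $Y_S$
at a point of $E_S$ lies over a branch at infinity of the curve $g=0$. By (\ref{eq_places}), this point lies over $U$, and $z_1$ is regular on the branch.
This is impossible: since $\sigma_1$ has no zeros on $E_S$, the function $z_1$ generates $\cO_S(a_1E_S)$ at every point of $E_S$ over $U$.
Using $(E_S^2)=0$ and $(E_S\cdot G_c)=1$, we deduce from the claim that
$$\sum_{c\in Z}v_c(g)=(\divi_S(g)\cdot E_S)=0.$$

Let $\mu_{a_1}$ act on the plane by $\zeta\cdot (t,x_1)=(\zeta^{-p}t,\zeta x_1)$. This action fixes $z_1$ and $w_1$, it multiplies $u$ by $\zeta^p$, and it multiplies $y_1$ by
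$\zeta^{p+1}$. Since $a_1=p(p+1)+1$ is prime to $p+1$, the group permutes the valuations $v_c$ simply transitively. The product
of the $a_1$ translates of $g$ is therefore a nonconstant polynomial on which every $v_c$ is zero. By (\ref{eq_B}), this contradicts
Theorem~\ref{thm_main2}, and we obtain iii).
\end{proof}

Recall that on a surface over $k$, a smooth curve with trivial normal bundle is the support of a fiber of a morphism to a curve, by \cite[Lemma~4.1]{Totaro}.
The fibers of the fibration on $E$ show that this does not carry over to higher dimension.

\begin{corollary}\label{cor_curve}
For every $n\geq 3$, there is a smooth $n$-dimensional projective variety $X$ over $k$, a smooth irreducible curve $C\subset X$ with trivial normal bundle,
and a prime divisor $E$ that contains every curve whose numerical class is proportional to that of $C$.
\end{corollary}

\begin{proof}
We use the construction in the proof of Theorem~\ref{thm_main}, with $d=n-1$ and $\kappa=0$. Since $a_1$ and $a_2$ are relatively prime, $\Gm$ acts freely
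on $\Gm^d$ with weights $a_1,\ldots,a_d$, and the quotient $T$ is a torus of dimension $d-1$. The forms $F_i$ define a morphism to $T$ from the open subset
of $H$ where none of them vanishes. Its fiber $\Gamma$ over the class of $\lambda\in\Gm^d$ is isomorphic to the curve in $\Aff^{d+1}$ given by
$x_i^{a_i}=t^{a_i}+\lambda_i$, for $1\leq i\leq d$. We fix $\lambda$ such that no two of the polynomials $t^{a_i}+\lambda_i$ have a common root.
In this case $\Gamma$ is smooth, and we choose $\rho$ such that $\rho^{-1}(\Gamma)$ is smooth, too.

The sections $\sigma_i$ define a morphism $h\colon E^{\circ}\to T$. This is proper, since $f\vert_{E^{\circ}}$ is proper over its image and factors through $h$.
Away from $G$, the fiber of $h$ over the class of $\lambda$ is $\rho^{-1}(\Gamma)$. The restriction of $h$ to $E^{\circ}\cap G_c$ is induced by
$(s_i)_i\mapsto (s_i^{a_i})_i$, hence it is \'etale. Therefore $h$ is smooth along this fiber, and we let $C$ be one of its connected components.

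Consider the exact sequence of conormal bundles
$$0\to N^{-1}\vert_C\to N_{C/X}^{\vee}\to N_{C/E}^{\vee}\to 0.$$
The first term is trivial since $C\subset E^{\circ}$, and the last one is trivialized by the pull-backs of local parameters on $T$. By (\ref{eq_sigma}), the
morphism $h$ extends to the open subscheme of $2E$ supported on $E^{\circ}$. These pull-backs thus lift to sections of $N_{C/X}^{\vee}$, and we conclude that
$N_{C/X}$ is trivial.

Finally, $(E\cdot C)=0$. An irreducible curve whose class is proportional to that of $C$ is thus either contained in $E$ or disjoint from $E$, and the second
case is excluded by Theorem~\ref{thm_main} iii). Since $E$ is nef, the same applies to each component of an effective $1$-cycle with such a class.
\end{proof}

\end{document}
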